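# The Periodic Orbit Sum Rule at the Mean Spacing in Right-Angled Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic orbit families in right-angled polygons other than the rectangle. For a table with random side lengths, the squared lengths of long orbits converge to a Poisson process, independently marked by the areas of the families. This determines the limiting distribution of the periodic orbit sum, of which the usual sum rule gives only the mean. The sum rule holds in almost all windows that contain a growing number of orbits, and it fails at the mean spacing. The spacing distribution of the length spectrum is exponential.

## I. Introduction

A polygon with horizontal and vertical sides and $k\ge1$ corners of angle $3\pi/2$ is pseudo-integrable. Its invariant surfaces have four sheets and genus $k+1$. The L-shaped and step billiards are the standard examples. Periodic orbits occur in families, and a primitive family $p$ has a length $l_p$ and fills an area $a_p$ of the invariant surface.

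Biswas [1] argued semiclassically that rational polygons obey an analogue of the Hannay–Ozorio de Almeida sum rule [2]:

$$\langle\mathcal D\rangle=2\pi b_0,\qquad \mathcal D(l)=\sum_p\sum_{r\ge1}\frac{a_p}{rl_p}\,\delta(l-rl_p).\tag{1}$$

The width $h$ of the averaging window was not specified. For step billiards he found numerically that $b_0$ is near $1/4$ and that long orbits have Poisson statistics.

Equation (1) is now understood when $h$ is comparable to $l$. Eskin and Masur [3] proved quadratic asymptotics for almost every translation surface. Athreya, Eskin and Zorich [4] treated right-angled billiards, which form a null set among such surfaces. Every rational polygon is covered in logarithmic mean by [5], and Solan and Zhang have announced the removal of that mean (see [6]). The constants follow from [4,7,8,9].

Much less is known at finer scales. For almost every surface, the error term of [10] permits $h=l^{1-c}$ for some $c>0$, and saddle connection lengths are equidistributed modulo one [11]. The mean spacing, however, is of order $1/l$. At that scale Poisson pair correlation is known for flat tori [12,13]. We know of no published proof of Poisson statistics for the lengths in a pseudo-integrable billiard.

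Here we determine all the local statistics at the mean spacing. Two deformations of the table are used. Stretching it moves every length in an explicit way, which gives second-moment estimates as in Kaufman's proof of the projection theorem [14]. Moving its sides at fixed area destroys and creates orbits, and different long orbits turn out to survive on widely different scales. Ordering the orbits by these scales produces a martingale, to which the method of Freedman [15] applies.

Section II states the results. Section III studies the renormalised surfaces, and Section IV sorts the orbits by their survival scale. Sections V and VI prove the two theorems, and Section VII collects the conclusions.

## II. The Sum Rule and its Fluctuations

Let $\mathcal B$ be the set of simple right-angled polygons, up to translation, with a given cyclic sequence of corners, $k\ge1$ of them of angle $3\pi/2$. It is an open subset of $\mathbb R^{2k+2}$ and carries Lebesgue measure. A table $P\in\mathcal B$ has area $A$ and invariant surface $X_P$ of area $4A$.

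We omit the finitely many families parallel to a side. The others are the maximal cylinders of $X_P$ with direction in $(0,\pi/2)$. A family and its time reverse are counted once, with $a_p$ their total area. Put

$$b_0=\frac{k+9}{36},\qquad \lambda(P)=\frac{(2k+1)(k+9)}{24\pi A},\qquad \mathsf p(\alpha)=2k(1-\alpha)^{2k-1}\quad(0\le\alpha\le1).$$

Fix distinct $\tau_1,\dots,\tau_m>0$. Let $\Xi_T$ be the set of points

$$(l_p^2-\tau_iT,\ a_p/4A,\ i)\in\mathbb R\times[0,1]\times\{1,\dots,m\},$$

and let $\Xi_T(f)$ be the sum of $f$ over these points.

**Theorem 1.** *Let $P$ have any probability density on $\mathcal B$, and let $f\ge0$ be continuous with compact support. Then, as $T\to\infty$,*

$$\mathbb E\,e^{-\Xi_T(f)}\to\mathbb E\,e^{-\Lambda_f},\qquad \Lambda_f=\lambda(P)\sum_i\iint\big(1-e^{-f(u,\alpha,i)}\big)\,du\,\mathsf p(\alpha)\,d\alpha .$$

Thus the squared lengths near the values $\tau_iT$ become independent Poisson processes of intensity $\lambda(P)$, and the area fractions are independent marks with density $\mathsf p$.

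For a single table, write $\langle\mathcal D\rangle_{l,h}=h^{-1}\int_l^{l+h}\mathcal D$.

**Theorem 2.** *The following limits hold as $L\to\infty$, in measure on every compact subset of $\mathcal B$.*

*(a) If $h=h(L)\le L$ and $hL\to\infty$, then*

$$\frac1L\int_L^{2L}\big|\langle\mathcal D\rangle_{l,h}-2\pi b_0\big|\,dl\to0 .$$

*(b) Fix $\kappa>0$ and take $l^2$ uniform in $[L^2,4L^2]$. The law of $\langle\mathcal D\rangle_{l,\kappa/l}/2\pi b_0$ tends to that of*

$$\frac{2k+1}{\bar n}\sum_{j=1}^{\mathcal N}\alpha_j,\qquad \bar n=\frac{\pi^2\kappa\lambda}{3}.$$

*Here $\mathcal N$ is Poisson with mean $\bar n$, the $\alpha_j$ have density $\mathsf p$, and all are independent. This law has mean $1$ and variance $(2k+1)/((k+1)\bar n)$.*

*(c) Order the primitive lengths in $[L,2L]$. For each $x>0$, the proportion of spacings with $\lambda(l_{p+1}^2-l_p^2)>x$ tends to $e^{-x}$.*

Part (b) shows that the condition $hL\to\infty$ in (a) is sharp. Some tables must be excluded: if the sides are rational, all $l_p^2$ lie in a discrete subgroup of $\mathbb R$.

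## III. Renormalisation of Long Orbits

### A. Known facts

The surface $X_P$ is the orienting double cover of a flat sphere in the stratum $\mathcal Q(1^k,-1^{k+4})$. Let $\mathcal M$ be the space of such covers of unit area, with Masur–Veech probability measure $\nu$. Cylinders exchanged by the covering involution are always counted once.

Local coordinates on $\mathcal M$ are the real and imaginary period classes $\xi,\eta\in H^1(X;\mathbb R)\cong\mathbb R^{2k+2}$, subject to $\langle\xi,\eta\rangle=1$ for the intersection form. Let $\mathcal H$ be the symplectic complement of $\xi,\eta$, a bundle of rank $2k$. The group $SL(2,\mathbb R)$ acts on it by parallel transport. Write $r_\theta$ for rotations and

$$g_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix},\qquad u_\sigma=\begin{pmatrix}1&0\\-\sigma&1\end{pmatrix},\qquad R=e^t=\sqrt T .$$

We use the following published results.

**(F1)** For $\nu$, the flow $g_t$ is mixing and $u_\sigma$ is ergodic [16]. In any unitary representation, a vector fixed by all $u_\sigma$ is fixed by $g_t$ (the Mautner phenomenon).

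**(F2)** Every Lyapunov exponent $\chi$ of $\mathcal H$ satisfies $0<|\chi|<1$ [17,18]. An $SL(2,\mathbb R)$-invariant measurable isotropic subbundle has only zero exponents [19, Appendix A].

**(F3)** Mark the branch points, extend classes anti-invariantly, and put $\|\zeta\|_Y=\sup|\zeta(\gamma)|/|\mathrm{hol}(\gamma)|$ over saddle connections $\gamma$ of $Y$. This continuous norm defines path lengths in $\mathcal M$. Transport along a path of length $\ell$ changes norms by a factor at most $e^\ell$ [20, Proposition 5.5]. The dual norm of a closed geodesic is at most its flat length.

**(F4)** Uniformly for $X$ in a compact set, there are $O(L^2)$ cylinders of length at most $L$. The number of cylinders of bounded length on $g_tr_\theta X$ is bounded in $L^{3/2}(d\theta)$, uniformly in $t$ [3, Section 5].

**(F5)** Sum $F(v,\alpha)$ over the cylinders of $Y$, with holonomies $\pm v$ and area $\alpha$, to get $\hat F(Y)$. Then

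$$\int\hat F\,d\nu=c_*\iint F\,dv\,\mathsf p(\alpha)\,d\alpha,\qquad c_*=\frac{2(2k+1)(k+9)}{3\pi^2}.$$

This is the Siegel–Veech formula, with the area distribution of [8,9] and the value $c_{\rm area}=(k+9)/6\pi^2$ for the sphere [4,7].

By (F2) and the Oseledets theorem, for almost every $Y$,

$$e^{-t}\|\zeta\|_{g_tY}\ \ (\zeta\in\eta^\perp)\quad\text{and}\quad e^{-t}\|\zeta\|_{g_{-t}Y}\ \ (\zeta\in\xi^\perp)\quad\text{decay exponentially.}\tag{2}$$

We also need two elementary observations.

**(E1)** *Distinct cylinders have linearly independent homology classes.* The classes are primitive. Proportional classes therefore agree up to sign, and the cylinders are parallel, hence disjoint. Modulo 2, a class records how the core curve partitions the branch points on the sphere. Disjoint cores with the same partition bound an annulus without cone points, so they belong to one cylinder.

**(E2)** *A sector of angle $1/T$ contains $O_\epsilon(1)$ cylinders of length $O(R)$ and area at least $\epsilon$.* Two crossing cylinders overlap in area at least $\alpha\alpha'/|v\wedge v'|$, which forces $|v\wedge v'|\gg\epsilon$. In a sector of angle $c\epsilon/T$, with $c$ small, the cylinders are therefore disjoint.

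### B. Equidistribution

Reflection symmetry splits $H^1(X_P;\mathbb R)$ into two Lagrangian subspaces $H_x\oplus H_y$. The abscissae and ordinates of the sides are linear coordinates on these. So a table is the same thing as its pair of period classes $(\xi_0,\eta_0)\in H_x\oplus H_y$.

In this section $P$ has a compactly supported density on the hypersurface $4A=1$, the angle $\theta$ is independent and uniform in $(0,\pi/2)$, and $Y_t=g_tr_{-\theta}X_P$. Matrix multiplication gives

$$Y_t(\theta+\sigma/T)=(u_\sigma+o(1))\,Y_t(\theta).\tag{3}$$

A *label* is a pair $c=(\gamma,i)$, with $\gamma$ an integer cycle. Put $\hat c=\gamma/\sqrt{\tau_i}$. Two labels are *unrelated* if their cycles are linearly independent, or if they have the same nonzero cycle and different indices.

Let $D=4k+6$. We call $Y$ *$\epsilon$-Diophantine up to height $S_0$* if

$$|\xi(\hat c-\hat c')|\ge\epsilon S^{-D}$$

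whenever $1\le S\le S_0$ and $c,c'$ are unrelated labels whose cycles have norm at most $S$.

**Lemma 1.** *The law of $Y_t$ tends to $\nu$. The probability that $Y_t$ is not $\epsilon$-Diophantine up to height $t^3$ tends to zero as $t\to\infty$ and then $\epsilon\to0$.*

*Proof.* We use Margulis's thickening argument, as in [4]. Fix $\theta$ and let $(\xi,\eta)$ be the periods of $r_{-\theta}X_P$. The map $(\xi_0,\eta_0)\mapsto\eta=-\xi_0\sin\theta+\eta_0\cos\theta$ is a linear isomorphism. Choose $\zeta$ uniformly in a small ball of $\eta^\perp$ and $u$ uniformly in $[0,u_0]$. Then $X'=g_u(\xi+\zeta,\eta)$ has a density with respect to $\nu$.

The definition of the norm shows that the segment from $(\xi,\eta)$ to $(\xi+\zeta,\eta)$ does not lengthen under $g_t$. By (F3) and (2), its length almost surely decays exponentially. So $Y_t$ is exponentially close to $g_{t-u}X'$. Mixing, followed by $u_0\to0$, proves the first claim.

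In a relatively compact chart there are $O(S^{4k+4})$ pairs of labels of norm at most $S$. Unrelated ones satisfy $\|\hat c-\hat c'\|\gg1/S$. The classes $\xi$ that violate the Diophantine inequality at height $S$ therefore have measure $O(\epsilon/S)$. Summing over dyadic $S$ shows that almost every surface is Diophantine to infinite height, for some $\epsilon>0$.

The laws of $g_tX'$ are absolutely continuous uniformly in $t$, since $\nu$ is invariant. Applying $g_{-u}$ and an exponentially small displacement changes the Diophantine constant up to height $t^3$ by a bounded factor. This proves the second claim. ∎

**Lemma 2.** *Let $\Phi(v,\alpha)$ be continuous, with $v$ in the first quadrant and $|v|$ bounded above and below on the support. Then, in $L^1(P)$,*

$$T^{-1}\sum_p\Phi(v_p/R,\alpha_p)\to c_*\iint\Phi\,dv\,\mathsf p(\alpha)\,d\alpha .$$

*Proof.* We follow [3]. It suffices to take $\Phi=\phi_1(\arg v)\phi_2(|v|,\alpha)$. For $x>0$ put $F(x,y,\alpha)=\phi_2(x,\alpha)\phi_3(y/x)$, where $\phi_3$ is a bump of integral one. Integrating each term over $\theta$ and using (F4), the left side equals $\int\phi_1(\theta)\hat F(Y_t)\,d\theta+o(1)$.

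The function $\hat F$ is continuous off a null set. By (F4) and Lemma 1 it can be approximated, in the mean along $Y_t$, by continuous functions of compact support. By (3), each such function can be replaced in the integral by its average over a long fixed horocycle arc. Lemma 1 and the mean ergodic theorem replace that average by the $\nu$-mean. Now apply (F5). ∎

### C. Sensitivity to a deformation

Let $w=w(P)$ be a nonzero class in $\mathcal H$, transported to $Y_t$. The next lemma supplies the separation of scales.

**Lemma 3.** *For every fixed $M$,*

$$\mathbb E_P\ \sup_{x\in\mathbb R}\ \mathrm{meas}\{\theta:\ |\log\|w\|_{Y_t}-x|\le M\}\to0 .$$

*Proof.* Suppose not. For suitable measurable $x=x_t(P)$, the laws of $(Y_t,e^{-x}w)$ then have a nonzero vague limit point on $\mathcal H\setminus0$. This finite measure is $u_\sigma$-invariant by (3). By Lemma 1 and ergodicity, it projects to a multiple of $\nu$. Its conditional probabilities $\mathfrak m_Y$ are equivariant under $u_\sigma$.

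*An invariant tensor.* Intersect the slabs $\{|\ell|\le1\}$ over all linear forms $\ell$ with $\mathfrak m_Y(|\ell|\le1)\ge1-\epsilon$. The result is a compact symmetric convex set. For small $\epsilon$ it contains a neighbourhood of zero in the span of the support of $\mathfrak m_Y$; otherwise a limit of normalised forms would vanish on that support but not on its span. By ergodicity one $\epsilon$ works for almost every $Y$. The second moment of the uniform measure on this set is a nonzero, positive semidefinite, $u_\sigma$-invariant section $\mathsf q$ of $\mathrm{Sym}^2\mathcal H$.

Put $\mathsf q_g(Y)=g^{-1}\mathsf q(gY)$. By ergodicity, the $u_\sigma$-invariant sections form a finite-dimensional space. The group $g_t$ acts on it and preserves the semidefinite cone. By Brouwer's theorem we may choose $\mathsf q\ne0$ in that cone with

$$\mathsf q_{g_t}=e^{-2\chi t}\mathsf q .$$

Recurrence shows that $\chi$ is a Lyapunov exponent of $\mathcal H$, so $0<|\chi|<1$. The section $\mathsf q_g$ depends only on the first row of $g$, and is homogeneous of degree $2\chi$ in that row.

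*Pairing two directions.* Define an invariant bilinear form on $\mathrm{Sym}^2\mathcal H$ by $\mathsf B(a^2,b^2)=\langle a,b\rangle^2$. Let $J=r_{-\pi/2}$. Since $Jg_t=g_{-t}J$, the function $\mathsf B(\mathsf q,\mathsf q_J)$ is $g_t$-invariant, and hence is a constant $\beta$.

For any $g$, the first rows of $g$ and $Jg$ are the two rows of $g$, and $\mathsf B(\mathsf q_g,\mathsf q_{Jg})=\beta$. By homogeneity, for any two independent rows $\mathbf a,\mathbf a'$,

$$\mathsf B(\mathsf q_{\mathbf a},\mathsf q_{\mathbf a'})=\beta\,|\det(\mathbf a,\mathbf a')|^{2\chi}.$$

Take the rows $(1,x)$ and $(1,x')$. For almost every fixed $Y$, the kernel $\beta|x-x'|^{2\chi}$ then has finite rank. But the functions $x\mapsto|x-x'|^{2\chi}$ are linearly independent, each being non-smooth only at its own $x'$. Hence $\beta=0$.

By positivity, the ranges of $\mathsf q_g(Y)$ and $\mathsf q_{g'}(Y)$ are symplectically orthogonal for almost all $g,g'$. Their essential span is a nonzero invariant isotropic subbundle. This contradicts (F2). ∎

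**Lemma 4.** *(a) Every limit law of $(Y_t,w/\|w\|_{Y_t})$ gives zero mass to classes that vanish on a nonzero integer cycle.*

*(b) Fix $C$. Consider the path $g_tr_{-\theta}(\xi_0+sw,\eta_0)$ for $|s|\le C/(R\|w\|_{Y_t})$. With probability tending to one it exists and has length at most $\log t$.*

*Proof.* (a) Otherwise send each such class to the smallest rational subspace $V$ containing it. By (3) we obtain a nonzero finite $u_\sigma$-invariant measure on pairs $(Y,V)$, with $V$ proper and nonzero. Its density with respect to $\nu$ times counting measure is at most one, so lies in $L^2$. By (F1) the measure is $g_t$-invariant.

Almost surely neither $\xi$ nor $\eta$ lies in a proper rational subspace. Hence $V\not\subset\eta^\perp$, and $V$ contains $\xi+\zeta$ for some $\zeta\in\eta^\perp$. At $g_tY$, the real period class $e^{-t}\xi$ is within $e^{-t}\|\zeta\|_{g_tY}\to0$ of $V$. Poincaré recurrence gives $\xi\in V$, a contradiction.

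(b) For almost every $Y$ and every $\zeta\in\mathcal H$, the line $(\xi,\eta+s\zeta)$ exists for all $s$. Indeed, by (2), $g_{-t}$ shrinks any finite segment of it into a fixed chart at suitable recurrence times.

The path in question has velocity $(R^{-1}w\cos\theta,-Rw\sin\theta)$. After rescaling $s$, every limit law of its initial data is carried by such complete lines. Existence of a segment is an open condition, and its length is continuous. The lengths are therefore bounded in probability. ∎

## IV. Sorting the Periodic Orbits

### A. Coordinates

Choose a nonzero $w\in H_x$ with $\langle w,\eta_0\rangle=0$, depending smoothly on $\eta_0$ locally. This is possible because $\dim H_x=k+1\ge2$. As $H_x$ is Lagrangian, $w$ lies in $\mathcal H$ all along the line of unit-area surfaces

$$X_s=(\xi_0+sw,\eta_0).$$

Take a flow box of these lines, with transverse coordinate $y_0$ and $s\in[0,1)$. Then stretch the table by

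$$\mathrm{diag}\Big(\sqrt{\cos\psi/\rho},\ \sqrt{\sin\psi/\rho}\Big),$$

with $(\psi,\rho)$ in a compact rectangle of $(0,\pi/2)\times(0,\infty)$. Let $y_0,s,\psi,\rho$ be independent and uniform.

It suffices to prove Theorem 1 for these random tables. Indeed, any weak-* limit point of the bounded functions $e^{-\Xi_T(f)}-e^{-\Lambda_f}$ then integrates to zero over all such boxes, and so vanishes almost everywhere.

For a label $c$ whose cycle is a first-quadrant cylinder of $X_s$, write

$$v_c=\mathrm{hol}(\hat c)=(x,y),\qquad \theta_c=\arg v_c,\qquad z_c=(x^2,y^2)/T,\qquad \mathbf e=(\cos\psi,\sin\psi).$$

Stretching preserves area fractions, and on the stretched table

$$l^2-\tau_iT=\tau_iT\,(\mathbf e\cdot z_c-\rho)/\rho .\tag{4}$$

Only labels with $|v_c|/R$ in a fixed, sufficiently large compact interval matter. We call them *candidates*. There are $O(T)$ of them. Each contributes to $\Xi_T(f)$ with probability $O(1/T)$ over $\rho$.

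### B. Good orbits and their levels

Put $Y(s,\theta)=g_tr_{-\theta}X_s$, and fix compact sets $\mathcal K_\epsilon$ exhausting $\mathcal M$ as $\epsilon\to0$. A candidate $c=(\gamma,i)$ is *good at $s$* if:

1. its area is at least $\epsilon$, and $\theta_c\in[\epsilon,\pi/2-\epsilon]$;
2. for some $\theta$ within $1/T$ of $\theta_c$, the surface $Y=Y(s,\theta)$ lies in $\mathcal K_\epsilon$, is $\epsilon$-Diophantine up to height $t^3$, and satisfies $|w(\gamma)|\ge\epsilon\|w\|_Y$.

The expected number of other candidates is $o(T)$ as $T\to\infty$ and then $\epsilon\to0$. To see this, first remove those of area below $\epsilon_0$ or near the axes, using Lemma 2. Each remaining failure gives an interval of bad angles of length $2/T$, on which $\|\gamma\|_Y=O(1)$. By (E2) these intervals overlap $O_{\epsilon_0}(1)$ times. Lemmas 1 and 4(a) show that the bad angles have small expected measure when $\epsilon$ is small.

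For a small $\epsilon'$ depending on $\epsilon$, define the *level*

$$n(c)=\big\lceil\log_2\big(R|w(\gamma)|/\epsilon'\big)\big\rceil .$$

It does not depend on $s$. Let $I_n(s)$ be the dyadic interval of length $2^{-n}$ containing $s$.

Suppose $c$ is good at $s$. The speed of $Y(s,\theta)$ in $s$ is at most $R\|w\|_Y$. By (F3), the surface moves by $O(\epsilon'/\epsilon)$ across $I_{n(c)}(s)$. By compactness we can choose $\epsilon'\le\epsilon$ so small that the cylinder persists on this interval and its area changes by at most $\epsilon/2$. Meanwhile $z_c$ changes by $O(\epsilon'/T)$.

Let $\Gamma(s)$ consist of the labels of level $n(c)\ge0$ that are good somewhere on $I_{n(c)}(s)$. We *freeze* their positions $z_c$ and areas at the midpoint of that interval. The part of $\Gamma(s)$ of level at most $n$ is then determined by $y_0$ and $I_n(s)$. Put

$$\mu=T^{-1}\sum_{c\in\Gamma(s)}\delta_{z_c},$$

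retaining the area and index as marks. Its mass $|\mu|$ is bounded.

From now on constants may depend on $\epsilon$. Let $c\in\Gamma(s)$ and $|\theta-\theta_c|\le1/T$. The surface $Y=Y(s,\theta)$ is at bounded distance from one as in condition 2, and their real period classes differ by $O(1/T)$. So for some $c_1>0$,

$$R\|w\|_Y\asymp2^{n(c)},\qquad Y\text{ is }c_1\text{-Diophantine up to height }c_1t^3.\tag{5}$$

**Lemma 5.** *Fix $K,M\ge1$ and let $T\to\infty$.*

*(a) For $1\le H\le T$, every square $Q$ of side $1/H$ satisfies*

$$\mu(Q)\ll\frac1{HS_H},\qquad S_H=\min(T/H,\ H^{1/D},\ t^2).$$

*Moreover, no two points of $\Gamma(s)$ are within $K/T$ of each other.*

*(b) The largest $\mu$-mass carried by $M$ consecutive levels tends to zero in expectation.*

*(c) Apart from $o(T)$ labels $c\in\Gamma(s)$ in expectation, the following holds. If $M\le n(c)-n\le M^2$, $n\ge0$, and $s'$ is uniform in $I_n(s)$, then $\Gamma(s')$ has a point within $K/T$ of $z_c$ with probability $O(K2^{-M})$.*

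*Proof.* (a) Distinct $c,c'\in\Gamma(s)$ are unrelated by (E1). Suppose $|\theta_c-\theta_{c'}|\le S/T$ with $1\le S\le t^2$. On $Y(s,\theta_c)$ both cycles have norm $O(S)$. The values of $\xi$ on $\hat c,\hat c'$ are $|v_c|/R$ and $|v_{c'}|/R+O(S^2/T^2)$. Hence (5) gives

$$|z_c-z_{c'}|\gg S^{-D}.$$

This proves the last assertion. The directions in $Q$ fill $O(T/HS_H)$ intervals of length $S_H/T$. Since $S_H^{-D}\ge1/H$, each interval accounts for $O(1)$ points of $Q$.

(b) By (5), each label counted gives an interval of angles of length $2/T$ on which $\log\|w\|_Y$ lies in one fixed range of length $O(M)$. Apply (E2) and Lemma 3.

(c) Suppose first that the nearby point has the same label $c$. Its position moves at speed comparable to $2^{n(c)}/T$. So $|s'-s|\ll K2^{-n(c)}$, which has probability $O(K2^{-M})$.

By (5), (E2) and Lemma 4(b), all but $o(T)$ labels have an angle $\theta$ within $1/T$ of $\theta_c$ for which the path $Y(s',\theta)$, $s'\in I_n(s)$, has length at most $\log t$. Take such a label, and suppose the nearby point has label $c'\ne c$. Both cycles are primitive and have positive vertical holonomy, so the labels are unrelated.

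The cycle of $c'$ has norm $O(K)$ on $Y(s',\theta)$, and hence norm $O(Kt)$ on $Y=Y(s,\theta)$. The real period classes of the two surfaces differ by $R^{-1}(s'-s)w\cos\theta$, of norm $O(2^{M^2}/T)$ on $Y$. It follows that $|\xi_Y(\hat c-\hat c')|=O_{K,M}(t/T)$. This contradicts (5) for large $T$. ∎

## V. Correlations in the Length Spectrum

We now prove Theorem 1. A quantity is called *negligible* if it tends to zero on taking upper limits in the order $T\to\infty$, $M\to\infty$, $K\to\infty$, $\epsilon\to0$.

### A. Blocks of levels

Group the levels into blocks $(n_{j-1},n_j]$, $j\ge1$, where $n_j=n_0+jM^2$. By averaging, choose $n_0\in[0,M^2)$ so that the first $M$ levels of all the blocks together carry expected mass $O(1/M)$.

Delete the levels at most $n_0$ from $\Gamma(s)$. Good labels have levels bounded below, because $R\|w\|_Y\ge\|w\|_{X_s}$. So the argument of Lemma 5(b) shows that all good labels of level at most $n_0$ number $o(T)$ in expectation.

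Let $\tilde\Xi$ be the point process formed from the frozen labels by (4), and let $\tilde\Xi_j$ and $\mu_j$ be the parts belonging to block $j$. By Section IV and the uniform continuity of $f$, the quantity $\mathbb E|\Xi_T(f)-\tilde\Xi(f)|$ is negligible. Lemma 5(b) gives

$$\mathbb E\sum_j|\mu_j|^2\to0\qquad(T\to\infty).\tag{6}$$

Let $\mathcal G_j$ be generated by $y_0,\psi,\rho$ and $I_{n_j}(s)$. Then $\tilde\Xi_j$ is $\mathcal G_j$-measurable. Define

$$\bar\mu_j=\mathbb E[\mu_j\mid\mathcal G_{j-1}],\qquad \bar\mu=\sum_j\bar\mu_j .$$

These measures do not depend on $(\psi,\rho)$.

### B. An energy estimate

For a measure $\mathfrak n$ in the plane, put

$$E_H(\mathfrak n)=H\sum_Q\mathfrak n(Q)^2,\qquad \mathcal E(\mathfrak n)=\sum_{K\le H\le T}E_H(\mathfrak n).$$

Here $H$ runs over powers of two and $Q$ over the grid squares of side $1/H$. We claim that $\mathbb E\,\mathcal E(\bar\mu)$ is negligible.

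Expanding the square and conditioning gives

$$\mathbb E\,\bar\mu(Q)^2\le2\,\mathbb E\sum_j\bar\mu_j(Q)\,\mu(Q)\quad\text{and}\quad\mathbb E\,\bar\mu(Q)^2\le2\,\mathbb E\sum_j\mu_j(Q)\,\mathbb E[\mu(Q)\mid\mathcal G_{j-1}].\tag{7}$$

The first inequality, applied to the whole plane, shows that $\mathbb E|\bar\mu|^2=O(1)$. With Lemma 5(a) it also gives $\mathbb EE_H(\bar\mu)\ll1/S_H$. Now

$$\sum_{K\le H\le T/K}1/S_H\ll K^{-1/D}+1/t .\tag{8}$$

For $T/K<H\le T$, each square contains at most one point of $\Gamma(s')$, whatever $s'$ is. The second inequality in (7), Lemma 5(c) with $2K$ in place of $K$, and the choice of $n_0$ give

$$\mathbb EE_H(\bar\mu)\ll1/M+K2^{-M}+o(1).$$

There are $O(\log K)$ such values of $H$. This proves the claim.

### C. Thin and thick windows

For real $\phi\in C_c^\infty(\mathbb R)$ define

$$\Pi_H\mathfrak n(\psi,\rho)=\int H\phi\big(H(\mathbf e\cdot z-\rho)\big)\,d\mathfrak n(z).$$

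In the variables $(\psi,\rho)$ we have $\|\Pi_H\mathfrak n\|_1\ll|\mathfrak n|$ and

$$\|\Pi_T\mathfrak n-\Pi_{K^2}\mathfrak n\|_2^2\ll K^{-1}|\mathfrak n|^2+\mathcal E(\mathfrak n).\tag{9}$$

To prove (9), apply Plancherel's theorem in $\rho$ and pass to polar coordinates. The left side is at most a constant times

$$\int_{\mathbb R^2}\min\big(|\zeta|/K^2,\ 1,\ T/|\zeta|\big)^2\,|\hat{\mathfrak n}(\zeta)|^2\,\frac{d\zeta}{|\zeta|}.$$

The disc $|\zeta|\le K$ contributes $O(K^{-1}|\mathfrak n|^2)$. Convolving $\mathfrak n$ with a bump of width $1/H$ shows that $\int_{|\zeta|\le H}|\hat{\mathfrak n}|^2\ll HE_H$. The dyadic shell at $H$ therefore contributes $O(\min(1,T/H)^2E_H)$. For $H>T$ use $E_H\ll(H/T)E_T$. Summing over the shells gives (9).

### D. The conditional intensity

Put $\varphi=1-e^{-f}$ and $p_j=\mathbb E[\tilde\Xi_j(\varphi)\mid\mathcal G_{j-1}]$. We show that

$$\mathbb E\Big|\sum_jp_j-\Lambda_f\Big|\quad\text{and}\quad\mathbb E\sum_jp_j^2\quad\text{are negligible.}\tag{10}$$

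For the first statement, approximate $\varphi(\tau_iu/\rho,\alpha,i)$ uniformly by finite sums of products of a function $\phi(u)$, a function of the marks and a function of $\rho$. The $L^1$ bound on $\Pi_T$ controls the error. It suffices to treat one product, and we absorb the function of the marks into the measures. By (4), the sum $\sum_jp_j$ is then $\Pi_T\bar\mu$, up to the factor depending on $\rho$. We make three replacements.

1. Replace $\Pi_T\bar\mu$ by $\Pi_{K^2}\bar\mu$, using (9) and the energy estimate.
2. Replace $\Pi_{K^2}\bar\mu$ by $\Pi_{K^2}\mu$. The difference is a sum of martingale differences. Its second moment is $O(K^4\,\mathbb E\sum_j|\mu_j|^2)$, which vanishes by (6).
3. Replace $\mu$ by the measure formed from all candidates, unfrozen. The $L^1$ bound on $\Pi_{K^2}$ makes the cost negligible.

The window now has fixed relative width, so Lemma 2 applies. Under its limiting measure, the squared length on the stretched table has constant density $c_*\pi/16A=\lambda(P)$. The limit is therefore the corresponding term of $\Lambda_f$.

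For the second statement, choose $\phi\ge0$ with $p_j\le\Pi_T\bar\mu_j$. Applying (9) to each block gives

$$\mathbb E\sum_jp_j^2\ll K^4\,\mathbb E\sum_j|\mu_j|^2+K^{-1}\mathbb E|\bar\mu|^2+\mathbb E\,\mathcal E(\bar\mu),$$

which is negligible. This proves (10).

Next we bound the expected number of pairs of distinct labels that lie in the same block and both fall in the support of $f$. For a given pair, the probability over $(\psi,\rho)$ is $O(T^{-2}|z_c-z_{c'}|^{-1})$. Pairs at distance at least $1/K$ contribute $O(K\,\mathbb E\sum_j|\mu_j|^2)$. There are no pairs at distance below $K/T$. By Lemma 5(a), the rest contribute at most a constant times the sum (8). The expected number of such pairs is thus negligible.

### E. The Poisson limit

Put

$$U_j=1-e^{-\tilde\Xi_j(f)},\qquad q_j=\mathbb E[U_j\mid\mathcal G_{j-1}].$$

The difference $\tilde\Xi_j(\varphi)-U_j$ is nonnegative and at most the number of pairs just considered in block $j$. By (10), both $\sum_jq_j-\Lambda_f$ and $\max_jq_j$ are negligible in probability.

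Consider the martingale $\prod_j(1-U_j)/(1-q_j)$. Stop it before the first $j$ with $q_j>1/2$ or $q_1+\dots+q_j>\sup\Lambda_f+1$. These conditions are predictable, and they occur with negligible probability. The final value $Z$ is bounded independently of all the parameters, and $\mathbb E[Z\mid\mathcal G_0]=1$.

Since $\Lambda_f$ is $\mathcal G_0$-measurable,

$$\mathbb E[e^{-\Lambda_f}Z]=\mathbb E\,e^{-\Lambda_f}.$$

Also $\prod_j(1-q_j)-e^{-\Lambda_f}$ is negligible in probability, and hence so is $e^{-\Lambda_f}Z-e^{-\tilde\Xi(f)}$. Bounded convergence proves Theorem 1. ∎

## VI. The Sum Rule for Individual Tables

We deduce Theorem 2. Fix $r_0$. Let $G_{\tau T}(P)$ be a Laplace functional of the windows at $\tau T/r^2$, $r\le r_0$, and let $G(P)$ be its Poisson expectation.

For almost every pair $(\tau,\tau')$, the numbers $\tau/r^2$ and $\tau'/r^2$ are all distinct. Theorem 1 then gives the weak limits $G_{\tau T}\to G$ and $G_{\tau T}G_{\tau'T}\to G^2$. Expanding the square shows that the average of $G_{\tau T}$ over any compact interval of positive $\tau$ tends to $G$ in $L^2_{\rm loc}(\mathcal B)$. Taking a countable determining set of functionals, the Poisson limit holds for a fixed table and a random window, in measure on $\mathcal B$.

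**Part (b).** Define

$$W_\kappa(T)=\kappa^{-1}\sum_{T\le r^2l_p^2\le T+2\kappa}a_p .$$

At $T=l^2$ this agrees with $\langle\mathcal D\rangle_{l,\kappa/l}$, up to a factor $1+o(1)$ and a change $o(1)$ in the window. The $r$-th repetitions contribute a Poisson number of terms with mean $2\kappa\lambda/r^2$, independently for different $r$. By (F4), the terms with $r>r_0$ contribute $O(1/r_0)$ to the mean.

Since $2\kappa\lambda\sum_rr^{-2}=\bar n$, the limit law is that of $(4A/\kappa)\sum_{j\le\mathcal N}\alpha_j$. The moments of $\mathsf p$ are

$$\mathbb E\alpha=\frac1{2k+1},\qquad \mathbb E\alpha^2=\frac1{(2k+1)(k+1)}.$$

They give the mean $\pi(k+9)/18=2\pi b_0$ and the stated variance.

**Part (a).** By Lemma 2 and (F4), the mean of $W_\kappa$ over $T\in[L^2/2,10L^2]$ also tends to $2\pi b_0$. For nonnegative variables, convergence of both laws and means implies uniform integrability. The mean of $|W_\kappa-2\pi b_0|$ therefore has a limit of size $O(\kappa^{-1/2})$.

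Up to factors $1+o(1)$, the average $\langle\mathcal D\rangle_{l,h}$ lies between the integrals

$$\frac1h\int W_\kappa(T)\,\frac{dT}{2\sqrt T}$$

over $[l^2,(l+h)^2-2\kappa]$ and over $[l^2-2\kappa,(l+h)^2]$. Averaging over $l$ bounds the quantity in (a) by $O(\kappa^{-1/2}+\kappa/hL)+o(1)$. Let $L\to\infty$ and then $\kappa\to\infty$.

**Part (c).** Write $d_p=\lambda(l_{p+1}^2-l_p^2)$. By Lemma 2 there are $(3\lambda+o(1))L^2$ spacings, and the two end gaps have length $o(L^2)$. The probability that a random interval of length $x/\lambda$ in $[L^2,4L^2]$ contains no $l_p^2$ is

$$\frac1{3\lambda L^2}\sum_p(d_p-x)_++o(1).$$

By the Poisson limit this tends to $e^{-x}$. The functions of $x$ are convex, so their derivatives converge too, which proves (c). ∎

## VII. Discussion and Conclusions

For right-angled billiards of genus at least two, the conclusions are the following.

- The sum rule (1) holds in almost all windows of width $h$ as soon as $hl\to\infty$.
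- At the mean spacing, the periodic orbit sum has an explicit compound Poisson law with nonzero variance.
- All local statistics of the length spectrum are Poisson. This includes the exponential spacing distribution observed in [1].
- In the limit, the area of a family is independent of the positions and areas of its neighbours in the length spectrum.

The averages $b_0=(k+9)/36$ and $\langle a\rangle=4A/(2k+1)$ follow from earlier work [4,7,9]. For the L-shaped table $b_0=5/18$, in line with the value $0.27$ measured in [1]. The new content lies in the scale of the windows and the law of the fluctuations.

Theorem 2 asserts convergence in measure over tables. It implies convergence for almost every table along a subsequence of any given sequence of scales. We have not proved almost everywhere convergence along all scales, and we give no rate. The right angles are needed for the stretch, and the condition $k\ge1$ for the class $w$. The rectangle and polygons with other rational angles are not covered.
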